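\documentclass[11pt]{article}
\usepackage{hyperref}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Fset}{\mathbb{F}}
\newcommand{\od}{\overline{\xi}}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\Lip}{\mathop{\mathrm{Lip}}}

\begin{document}

\title{{\bf Stahl's Conjecture and Its Subspace Analogue\\ up to a Logarithmic Term}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Stahl conjectured in 1976 that for $k=qs-r$ with $0 \le r<s$, the $k$th multichromatic number of the Kneser graph $K(d,s)$ is $qd-2r$. We prove the lower bound
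\[ qd-2r-2r\ln\frac{d}{2s} \]
for all values of the parameters. The bound also holds for the dimension of orthogonal $k$-subspace representations of $K(d,s)$, and for the corresponding minrank parameter over every field.

The conjecture reduces to the case $k=ps+1$, where it says that $d-2s$ colors are needed on top of $pd+2$. We show that $(d-2s)^2/(2d)$ such colors are needed. This is the right order of magnitude whenever $d \ge (2+\varepsilon)s$, while for $p \geq 1$ and $d \le s^2-s$ the earlier bounds give only $O(d/s)$. The proof uses no topology. It is based on a covariance inequality for subspace-valued functions on the Johnson graph.
\end{abstract}

\section{Introduction}

A {\em $k$-tuple coloring} of a graph $G$ gives every vertex a set of $k$ colors, in such a way that adjacent vertices receive disjoint sets. The least number of colors in such a coloring is the {\em $k$th multichromatic number} $\chi_k(G)$. For $d \ge 2s$, the {\em Kneser graph} $K(d,s)$ has the $s$-subsets of $[d]$ as vertices and the disjoint pairs as edges. A $k$-tuple coloring with $t$ colors is the same as a homomorphism to $K(t,k)$. The numbers $\chi_k(K(d,s))$ therefore tell which Kneser graphs map to which, and what one multichromatic number of a graph implies about another. Throughout the paper we write
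\begin{equation}\label{eq:qr}
k=qs-r, \qquad q=\lceil k/s\rceil, \qquad 0\le r<s .
\end{equation}
Stahl~\cite{Stahl76} showed that $qd-2r$ colors suffice for $K(d,s)$ and conjectured that this is optimal.

\begin{conjecture}[\cite{Stahl76}]\label{conj:Stahl}
For all positive integers $k$, $s$, and $d \ge 2s$,~ $\chi_k(K(d,s))=qd-2r$.
\end{conjecture}

The problem has a linear-algebraic version, in which sets of colors become subspaces. An {\em orthogonal $k$-subspace representation} of $G$ in $\R^t$ gives every vertex a $k$-dimensional subspace, with orthogonal subspaces on adjacent vertices. The least possible $t$ is denoted by $\od_k(G)$, so $\od_1$ is the orthogonality dimension. Following the use of multicolorings by Garey and Johnson~\cite{GareyJ76}, Haviv~\cite{Haviv19} related these parameters to the hardness of approximating the orthogonality dimension. He asked whether $\od_4(K(d,3))$ equals $2d-4$, the value given by Stahl's formula. We prove one lower bound that applies to both versions of the problem.

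\subsection{Multicolorings and Representations of Kneser Graphs}\label{sec:previous}

The case $k=1$ of Conjecture~\ref{conj:Stahl} is Kneser's conjecture, proved by Lov\'asz~\cite{Lovasz78}. The conjecture is also known for $k \le s$, for $d\le 2s+1$, and for $r=0$~\cite{Stahl76}, for $s \le 3$~\cite{Stahl98}, for $K(10,4)$~\cite{KMMOZ13}, and for $r \le s/(d-2s)$~\cite{Osztenyi20,HeuvelX24}. See~\cite{HeuvelX24} for a recent account and~\cite{TardifZ19} for a connection to colorings of graph products.

To compare the general lower bounds, write $k=ps+m$ with $1\le m\le s$, that is, $p=q-1$ and $m=s-r$. We call
\[ \chi_k(K(d,s))-pd-2m \]
the {\em excess}. Conjecture~\ref{conj:Stahl} says that the excess is always $d-2s$. In other words, each time $k$ passes a multiple of $s$, the number of colors should jump by the entire chromatic number $d-2s+2$. Since $\chi_{k+1}\ge\chi_k+2$ for graphs with an edge~\cite{Stahl76}, the case $m=1$ implies all the others.

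For $p \ge 1$ and $m=1$, much less has been proved. The Erd\H{o}s--Ko--Rado theorem~\cite{EKR61} gives $\chi_k \ge kd/s$, which is an excess of $(d-2s)/s$. The bounds of Oszt\'enyi~\cite{Osztenyi20} and of van den Heuvel and Xu~\cite{HeuvelX24} also give an excess of $O(d/s)$. Stahl~\cite{Stahl98} proved that $\chi_k(K(d,s)) \ge qd-2r-(s^2-3s+4)$, which gives a positive excess only for $d>s^2-s+4$. For example, the conjectured value of $\chi_{s+1}(K(3s,s))$ is $4s+2$, and these results yield $3s+O(1)$.

For subspaces, Stahl's formula is known to hold when $k=1$~\cite{Haviv19topo}, when $r=0$~\cite{Haviv19,BukhC19}, and when $s=2$~\cite{GolovnevH21}. For $s\ge3$, Golovnev and Haviv~\cite{GolovnevH21} proved a bound whose coefficient of $d$ is in general smaller than $q$. For $\od_4(K(d,3))$ it is $3d/2-O(1)$.

\subsection{Our Contribution}

Our bound holds for the following relaxation of both notions. For $k=1$ it was considered by Alishahi and Meunier~\cite{AlishahiM21}.

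\begin{definition}\label{def:indep}
A $t$-dimensional {\em independent $k$-subspace representation} of a graph $G$ over a field $\Fset$ assigns a $k$-dimensional subspace $U_v\subseteq\Fset^t$ to every vertex $v$, so that
\[ U_v\cap\sum_{v'\in N(v)}U_{v'}=\{0\}\quad\mbox{for every $v$,} \]
where $N(v)$ is the set of neighbors of $v$. The least such $t$ is denoted by $\iota_k(G,\Fset)$.
\end{definition}

Clearly $\iota_k(G,\R)\le\od_k(G)\le\chi_k(G)$. Moreover, consider a matrix over $\Fset$ made of $k \times k$ blocks indexed by pairs of vertices, with identity blocks on the diagonal and zero blocks for adjacent pairs. The spans of its block columns form an independent $k$-subspace representation, so its rank is at least $\iota_k(G,\Fset)$. The least rank of such a matrix is the $k$-fold minrank of the complement of $G$, the quantity behind the fractional Haemers bound (see~\cite{BukhC19}).

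\begin{theorem}\label{thm:main}
Let $k$, $s$, and $d\ge 2s$ be positive integers, and let $q$ and $r$ be as in~\eqref{eq:qr}. For every field $\Fset$,
\[ \iota_k(K(d,s),\Fset)~\ge~ qd-2r-2r\ln\frac{d}{2s}. \]
Consequently,
\[ qd-2r-2r\ln\frac{d}{2s}~\le~\od_k(K(d,s))~\le~\chi_k(K(d,s))~\le~ qd-2r . \]
\end{theorem}

The bound $kd/s$ can be written as $qd-2r-2r(\frac{d}{2s}-1)$, so the theorem replaces a linear loss by a logarithmic one. Its main consequence concerns the excess.

\begin{corollary}\label{cor:excess}
For all $p\ge0$, $1\le m\le s$, and $d\ge2s$, and for $k=ps+m$,
\[ pd+2m+\frac{(d-2s)^2}{2d}~\le~\od_k(K(d,s))~\le~\chi_k(K(d,s))~\le~ pd+2m+(d-2s). \]
\end{corollary}

For every fixed $\varepsilon>0$, the excess is thus $\Theta(d-2s)$ whenever $d\ge(2+\varepsilon)s$, uniformly in $k$. It tends to infinity as soon as $(d-2s)/\sqrt{s}$ does. By Theorem~\ref{thm:main}, it is $(1-o(1))(d-2s)$ when $s=o(d)$. In the example above, the theorem gives
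\[ \chi_{s+1}(K(3s,s))\ge 3.189s+2. \]
For the question of~\cite{Haviv19} it gives $\od_4(K(d,3))\ge 2d-4-4\ln(d/6)$, which determines the leading term.

We do not settle Conjecture~\ref{conj:Stahl} or the exact question of~\cite{Haviv19}. In particular, for $m=1$ and $d-2s=O(\sqrt{s})$, our lower bound on the excess is only a constant.

\subsection{Overview of Proofs}

We first describe the argument for a $k$-tuple coloring of $K(d,s)$. Say that a color is {\em present} in a set $A\subseteq[d]$ if it is assigned to some $s$-subset of $A$. Let $f(\ell)$ be the expected number of colors present in a random $\ell$-set. No color is present in two disjoint sets, so for even $d$ there are at least $2f(d/2)$ colors. Since $f(s)=k$, it is enough to prove that
\begin{equation}\label{eq:growth}
f(\ell)-f(\ell-1)\ge q-\frac{r}{\ell}\qquad\mbox{for } s<\ell\le d/2 .
\end{equation}

\subsubsection{Covering by Stars}

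The {\em depth} of a color in $A$ is the size of a smallest set $T\subseteq A$ such that the color is not present in $A\setminus T$. Inside $A$, the color class is covered by the stars centered at the elements of $T$. If we replace all colors by these stars, we obtain integer weights on $A$ for which every $s$-subset has weight at least $k$. Since $k>(q-1)s$, all but $s-1$ of the weights are at least $q$. It follows that the total depth of the colors in $A$ is at least $q|A|-r$. This step is where $k/s$ gets rounded up to $q$.

\subsubsection{Depth Versus Boundary}

Call an element $a\in A$ {\em pivotal} for a color if the color is present in $A$ but not in $A\setminus\{a\}$. A color of depth at least two has no pivotal elements. Nevertheless, for a random $\ell$-set with $\ell\le d/2$, the expected depth of a color is at most its expected number of pivotal elements. Summing over the colors gives $q\ell-r\le\ell\cdot(f(\ell)-f(\ell-1))$, which is~\eqref{eq:growth}.

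To compare the two expectations, we note that the depth is a Lipschitz function on the Johnson graph, and we bound its covariance with the indicator of the color. The bound comes from a standard coupling argument, in the spirit of Bubley and Dyer~\cite{BubleyD97} and of Ollivier's Ricci curvature~\cite{Ollivier09}. It is a discrete relative of the asymmetric Brascamp--Lieb inequalities of~\cite{MenzO13,CarlenCL13}. It is essential that the bound is tight for stars, because any constant-factor loss would be multiplied by $q$.

\subsubsection{Subspaces}

A subspace representation cannot be split into separate colors. We replace the total depth by the sum of the dimensions of a decreasing chain of subspaces, and we prove the covariance inequality directly for such chains. The argument needs a substitute for the Erd\H{o}s--Ko--Rado theorem, which may fail for independent representations. We restore it by splitting the space along a suitable subspace and dualizing one of the two parts. The subspace is chosen as in the construction of Harder--Narasimhan filtrations~\cite{HarderN75}.

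\subsection{Outline}

Section~\ref{sec:prelim} contains notation and two basic facts. The covariance inequality is proved in Section~\ref{sec:cov}. Section~\ref{sec:balanced} provides the substitute for the Erd\H{o}s--Ko--Rado theorem. Theorem~\ref{thm:main} and Corollary~\ref{cor:excess} are proved in Section~\ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

We fix an integer $d\ge2$ and write $\overline{A}=[d]\setminus A$. All vector spaces are finite-dimensional, over an arbitrary field $\Fset$. For a subspace $Y$ of a space $X$, we let $Y^\perp$ denote its annihilator in the dual space $X^*$.

\subsection{Monotone Families of Subspaces}

A {\em monotone family} in a space $W$ is a collection $V=(V_A)_{A\subseteq[d]}$ of subspaces of $W$ such that $V_A\subseteq V_B$ whenever $A\subseteq B$. For a subspace $X\subseteq W$ and $0\le\ell\le d$, define
\[ f_X(\ell)=\E_{|A|=\ell}\dim(V_A\cap X)\qquad\mbox{and}\qquad f(\ell)=f_W(\ell)=\E_{|A|=\ell}\dim V_A , \]
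where $A$ is a uniformly random $\ell$-subset of $[d]$.

\begin{claim}\label{claim:delta}
For subspaces $U'\subseteq U$, the quantity $\delta(Z)=\dim(U\cap Z)-\dim(U'\cap Z)$ is non-decreasing in the subspace $Z$ and satisfies $0\le\delta(Z)\le\dim U-\dim U'$.
\end{claim}

\begin{proof}
It is the dimension of the image of $U\cap Z$ in $U/U'$.
\end{proof}

\subsection{The Johnson Graph}

For $1\le\ell\le d-1$, the vertices of the {\em Johnson graph} $J(d,\ell)$ are the $\ell$-subsets of $[d]$, and $A\sim B$ if $|A\cap B|=\ell-1$. The graph is connected and $\ell(d-\ell)$-regular. For a real function $\psi$ on its vertices, put
\[ \Lip(\psi)=\max_{A\sim B}|\psi(A)-\psi(B)|\qquad\mbox{and}\qquad (L\psi)(A)=\sum_{C\sim A}\big(\psi(A)-\psi(C)\big). \]
By connectivity, the image of the Laplacian $L$ consists of all functions of mean zero. The next lemma is a form of the well-known contraction property of the random walk on $J(d,\ell)$. We include a proof because the exact constant matters.

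\begin{lemma}\label{lemma:curvature}
Every real function $\psi$ on the vertices of $J(d,\ell)$ satisfies $\Lip(\psi)\le\frac1d\cdot\Lip(L\psi)$.
\end{lemma}

\begin{proof}
Put $M=\Lip(\psi)$ and choose $A\sim B$ with $\psi(A)-\psi(B)=M$. Write $A\setminus B=\{a\}$ and $B\setminus A=\{b\}$, and let $\tau$ be the transposition of $a$ and $b$. It is an automorphism of the graph that maps $A$ to $B$, so
\[ (L\psi)(A)-(L\psi)(B)=\sum_{C\sim A}\Big(M-\big(\psi(C)-\psi(\tau C)\big)\Big). \]
Each $\tau C$ is equal or adjacent to $C$, so all the terms are nonnegative. The term of $C=B$ is $2M$. The set $A$ has $\ell-1$ neighbors that contain both $a$ and $b$, and $d-\ell-1$ neighbors that contain neither. These $d-2$ sets are fixed by $\tau$, and each contributes $M$. Hence the sum is at least $dM$.
\end{proof}

\section{The Covariance Inequality}\label{sec:cov}

In this section $1\le\ell\le d-1$. In expectations, $A$ and $B$ are independent uniformly random $\ell$-sets, and $e$ is a uniformly random edge of $J(d,\ell)$.

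\subsection{Functions of Two Sets}

\begin{lemma}\label{lemma:kernel}
Let $H$ be a real function on pairs of $\ell$-sets. Suppose that for every edge $e=\{A,A'\}$ of $J(d,\ell)$,~ $\Lip\big(H(A,\cdot)-H(A',\cdot)\big)\le c_e$. Then
\[ \E_A H(A,A)-\E_{A,B}H(A,B)~\le~\frac{\ell(d-\ell)}{2d}\cdot\E_e c_e . \]
\end{lemma}

\begin{proof}
For every $A$, choose a function $\psi_A$ with $L\psi_A=H(A,\cdot)-\E_BH(A,B)$. Then
\begin{align*}
\sum_A\Big(H(A,A)-\E_BH(A,B)\Big)&=\sum_A\sum_{A'\sim A}\big(\psi_A(A)-\psi_A(A')\big)\\
&=\sum_{e=\{A,A'\}}\Big((\psi_A-\psi_{A'})(A)-(\psi_A-\psi_{A'})(A')\Big).
\end{align*}
The function $L(\psi_A-\psi_{A'})$ differs from $H(A,\cdot)-H(A',\cdot)$ by a constant. By Lemma~\ref{lemma:curvature}, the term of $e$ is therefore at most $c_e/d$. The lemma follows because there are $\binom{d}{\ell}\cdot\ell(d-\ell)/2$ edges.
\end{proof}

\subsection{Subspaces}

\begin{proposition}\label{prop:cov}
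Let $V$ be a monotone family in a space $W$, and let $n \ge 0$. Suppose that every $\ell$-set $B$ is given subspaces $Z_0(B),\ldots,Z_n(B)$ of $W$, such that
\begin{equation}\label{eq:shift}
Z_{i+1}(B)\subseteq Z_i(B')\qquad\mbox{whenever $B\sim B'$ and $0\le i<n$.}
\end{equation}
Then
\[ \sum_{i=0}^n\Big(\E_A\dim\big(V_A\cap Z_i(A)\big)-\E_{A,B}\dim\big(V_A\cap Z_i(B)\big)\Big)~\le~\frac{\ell(d-\ell)}{d}\cdot\Delta(\ell), \]
where $\Delta(\ell)=\min\{f(\ell)-f(\ell-1),~f(\ell+1)-f(\ell)\}$.
\end{proposition}

\begin{proof}
We apply Lemma~\ref{lemma:kernel} to $H(A,B)=\sum_{i=0}^n\dim(V_A\cap Z_i(B))$. Fix an edge $e=\{A,A'\}$ and put $U'=V_A\cap V_{A'}$. Let $\delta$ and $\delta'$ be the functions of Claim~\ref{claim:delta} for the pairs $U'\subseteq V_A$ and $U'\subseteq V_{A'}$ respectively. Then
\[ H(A,B)-H(A',B)=\sum_{i=0}^n\delta(Z_i(B))-\sum_{i=0}^n\delta'(Z_i(B)). \]
For $B\sim B'$, the claim and~\eqref{eq:shift} give
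\begin{align*}
\sum_{i=0}^n\delta(Z_i(B))&\le\delta(Z_0(B))+\sum_{i=0}^{n-1}\delta(Z_i(B'))\\
&\le(\dim V_A-\dim U')+\sum_{i=0}^n\delta(Z_i(B')),
\end{align*}
and the analogous inequality holds for $\delta'$. We may thus take
\begin{align*}
c_e&=\dim V_A+\dim V_{A'}-2\dim(V_A\cap V_{A'})\\
&=2\dim(V_A+V_{A'})-\dim V_A-\dim V_{A'} .
\end{align*}
By monotonicity, $V_{A\cap A'}\subseteq V_A\cap V_{A'}$ and $V_A+V_{A'}\subseteq V_{A\cup A'}$. For a random edge, $A\cap A'$ and $A\cup A'$ are uniformly distributed sets of sizes $\ell-1$ and $\ell+1$. Hence the first expression for $c_e$ gives $\E_e c_e\le2(f(\ell)-f(\ell-1))$, and the second gives $\E_e c_e\le2(f(\ell+1)-f(\ell))$.
\end{proof}

\section{Balanced Families}\label{sec:balanced}

An intersecting family contains at most one set from every complementary pair. The following definition keeps an averaged form of this property.

\begin{definition}
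A monotone family in a space $W$ is {\em balanced} if every subspace $X\subseteq W$ satisfies
\[ f_X(\lfloor d/2\rfloor)+f_X(\lceil d/2\rceil)\le\dim X . \]
\end{definition}

\subsection{From Representations to Balanced Families}

\begin{lemma}\label{lemma:balance}
If $K(d,s)$ has a $t$-dimensional independent $k$-subspace representation over $\Fset$, then there is a balanced monotone family $V$ in a $t$-dimensional space over $\Fset$ such that $\dim V_S\ge k$ for every $s$-set $S$.
\end{lemma}

\begin{proof}
Let $(U_S)_{|S|=s}$ be the representation. For $A\subseteq[d]$, let $U_A$ be the sum of the subspaces $U_S$ over all $s$-sets $S\subseteq A$. This is a monotone family, and $U_S\cap U_{\overline S}=\{0\}$ for every $s$-set $S$.

In this proof, expectations are over a set $A$ obtained by choosing one of the sizes $\lfloor d/2\rfloor$ and $\lceil d/2\rceil$ with equal probability, and then a uniformly random set of that size. Note that $\overline A$ has the same distribution as $A$. A family $V$ is balanced exactly when $2\E\dim(V_A\cap Y)\le\dim Y$ for all subspaces $Y$.

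For a subspace $Y\subseteq\Fset^t$, put $g(Y)=2\E\dim(U_A\cap Y)-\dim Y$. The function $g$ takes finitely many values, so we can choose a subspace $X$ that maximizes it. Define
\[ V'_A=(U_A+X)/X\subseteq\Fset^t/X,\qquad V''_A=(U_{\overline A}\cap X)^\perp\subseteq X^*,\qquad V_A=V'_A\oplus V''_A . \]
All three families are monotone, and the space $(\Fset^t/X)\oplus X^*$ has dimension $t$. For an $s$-set $S$, the subspaces $U_S\cap X$ and $U_{\overline S}\cap X$ of $X$ intersect trivially. Hence
\[ \dim V_S=k-\dim(U_S\cap X)+\dim X-\dim(U_{\overline S}\cap X)\ge k . \]

We next show that $V'$ is balanced. A subspace of $\Fset^t/X$ has the form $Y/X$ with $X\subseteq Y$. By the modular law, its intersection with $V'_A$ is $((U_A\cap Y)+X)/X$, which has dimension $\dim(U_A\cap Y)-\dim(U_A\cap X)$. Twice the expectation of this number is
\[ g(Y)-g(X)+\dim Y-\dim X\le\dim(Y/X). \]

The family $V''$ is balanced as well. A subspace of $X^*$ has the form $Y^\perp$ with $Y\subseteq X$. Its intersection with $V''_A$ is $((U_{\overline A}\cap X)+Y)^\perp$, which has dimension
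\[ \dim X-\dim Y-\dim(U_{\overline A}\cap X)+\dim(U_{\overline A}\cap Y). \]
Twice the expectation of this number is
\[ \dim X-\dim Y+g(Y)-g(X)\le\dim Y^\perp. \]

Finally, let $Z$ be a subspace of $(\Fset^t/X)\oplus X^*$. Let $Z'$ be its intersection with the first summand and $Z''$ its projection to the second, so that $\dim Z=\dim Z'+\dim Z''$. The projection maps $V_A\cap Z$ into $V''_A\cap Z''$, with kernel $V'_A\cap Z'$. Therefore
\[ 2\E\dim(V_A\cap Z)\le2\E\dim(V'_A\cap Z')+2\E\dim(V''_A\cap Z'')\le\dim Z, \]
and $V$ is balanced.
\end{proof}

\subsection{An Erd\H{o}s--Ko--Rado Bound}

\begin{lemma}\label{lemma:EKR}
Let $V$ be a balanced monotone family in a space $W$. For every $1\le\ell\le d/2$ and every subspace $X\subseteq W$,
\[ f_X(\ell)\le\frac{\ell}{d}\cdot\dim X . \]
In particular, $V_\emptyset=\{0\}$.
\end{lemma}

\begin{proof}
Suppose otherwise, and let $\ell\le d/2$ be the largest size for which the inequality fails. Since $V$ is balanced, $d\neq2\ell$, and thus $\ell+1<d$. Choose a nonzero subspace $X$ that maximizes $\alpha=f_X(\ell)/\dim X$, so that $\ell/d<\alpha\le1$.

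Apply Proposition~\ref{prop:cov} to the monotone family $(V_A\cap X)_A$, with $n=0$ and $Z_0(B)=V_B\cap X$. By the maximality of $\alpha$, every $\ell$-set $B$ satisfies
\[ \E_{|A|=\ell}\dim(V_A\cap V_B\cap X)\le\alpha\cdot\dim(V_B\cap X). \]
The proposition therefore gives
\[ (1-\alpha)\cdot f_X(\ell)\le\frac{\ell(d-\ell)}{d}\cdot\big(f_X(\ell+1)-f_X(\ell)\big). \]
This means that $f_X(\ell+1)\ge\gamma(\alpha)\cdot\dim X$, where $\gamma(x)=x+\frac{d}{\ell(d-\ell)}\cdot x(1-x)$.

The function $\gamma$ is concave, with $\gamma(\ell/d)=(\ell+1)/d$ and $\gamma(1)=1>(\ell+1)/d$. Hence $f_X(\ell+1)>\frac{\ell+1}{d}\cdot\dim X$. If $\ell+1\le d/2$, this contradicts the choice of $\ell$. Otherwise $d=2\ell+1$ and $f_X(\ell)+f_X(\ell+1)>\dim X$, which is impossible because $V$ is balanced.

For the last assertion, take $\ell=1$ and $X=V_\emptyset$, for which $f_X(1)=\dim X$.
\end{proof}

\section{The Lower Bound}\label{sec:main}

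Fix $k$, $s$, and $d\ge2s$, and let $q$ and $r$ be as in~\eqref{eq:qr}. Throughout this section, $V$ is a balanced monotone family with $\dim V_S\ge k$ for every $s$-set $S$.

\subsection{The Total Depth}

For $A\subseteq[d]$ and $0 \le i\le |A|$, define
\[ Z_i(A)=\bigcap_{T\subseteq A,~|T|\le i}V_{A\setminus T}\qquad\mbox{and}\qquad\Phi(A)=\sum_{i=0}^{|A|}\dim Z_i(A). \]
These subspaces decrease from $Z_0(A)=V_A$ to $Z_{|A|}(A)=V_\emptyset=\{0\}$. When $V_A$ is spanned by the colors present in $A$, the space $Z_i(A)$ is spanned by the colors of depth larger than $i$, and $\Phi(A)$ is the total depth.

\begin{lemma}\label{lemma:depth}
Every set $A$ of size at least $s$ satisfies $\Phi(A)\ge q|A|-r$.
\end{lemma}

\begin{proof}
We work in the dual space $V_A^*$. The annihilators
\[ Z_i(A)^\perp=\sum_{T\subseteq A,~|T|\le i}V_{A\setminus T}^\perp \]
increase from $\{0\}$ to $V_A^*$. Starting from the empty set, for $i=1,\ldots,|A|$ extend a basis of $Z_{i-1}(A)^\perp$ to a basis of $Z_i(A)^\perp$, using functionals each of which vanishes on some $V_{A\setminus T}$ with $|T|=i$. We obtain a basis $(\lambda_j)$ of $V_A^*$ and sets $T_j\subseteq A$ such that $\lambda_j$ vanishes on $V_{A\setminus T_j}$. Exactly $\dim Z_i(A)$ of the indices $j$ satisfy $|T_j|>i$, and thus $\sum_j|T_j|=\Phi(A)$.

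For $a\in A$, let $w(a)$ be the number of indices $j$ with $a\in T_j$. The total weight of $A$ is $\Phi(A)$. Consider an $s$-set $S\subseteq A$. If $T_j\cap S=\emptyset$, then $V_S\subseteq V_{A\setminus T_j}$, so $\lambda_j$ vanishes on $V_S$. Since the restrictions of the functionals $\lambda_j$ span $V_S^*$, we get
\[ \sum_{a\in S}w(a)\ge\big|\{j : T_j\cap S\ne\emptyset\}\big|\ge\dim V_S\ge k . \]

Now let $S$ consist of $s$ elements of $A$ of smallest weight. The weights are integers and $k>(q-1)s$, so some element of $S$ has weight at least $q$. The same is then true of every element of $A\setminus S$. Hence $\Phi(A)\ge k+q(|A|-s)=q|A|-r$.
\end{proof}

\subsection{The Growth of the Dimension}

\begin{proposition}\label{prop:growth}
For every $s\le\ell\le d/2$, both $f(\ell)-f(\ell-1)$ and $f(\ell+1)-f(\ell)$ are at least $q-r/\ell$.
\end{proposition}

\begin{proof}
We first check that the subspaces $Z_0(B),\ldots,Z_\ell(B)$ satisfy~\eqref{eq:shift}. Let $B\sim B'$ be $\ell$-sets with $B\setminus B'=\{a\}$, and let $T'\subseteq B'$ have size at most $i$. The set $T=(T'\cap B)\cup\{a\}$ has size at most $i+1$ and satisfies $B\setminus T\subseteq B'\setminus T'$. Hence $Z_{i+1}(B)\subseteq V_{B\setminus T}\subseteq V_{B'\setminus T'}$. Intersecting over $T'$ gives $Z_{i+1}(B)\subseteq Z_i(B')$.

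Proposition~\ref{prop:cov} thus applies. On its left-hand side we have $V_A\cap Z_i(A)=Z_i(A)$. In addition, Lemma~\ref{lemma:EKR} gives, for every $\ell$-set $B$,
\[ \E_{|A|=\ell}\dim(V_A\cap Z_i(B))\le\frac{\ell}{d}\cdot\dim Z_i(B). \]
It follows that
\[ \Big(1-\frac{\ell}{d}\Big)\cdot\E_{|A|=\ell}\Phi(A)\le\frac{\ell(d-\ell)}{d}\cdot\Delta(\ell). \]
By Lemma~\ref{lemma:depth}, $\ell\cdot\Delta(\ell)\ge\E_{|A|=\ell}\Phi(A)\ge q\ell-r$, as claimed.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $t=\iota_k(K(d,s),\Fset)$, and let $V$ be the family given by Lemma~\ref{lemma:balance}. Put $h=\lfloor d/2\rfloor$ and $\sigma=\sum_{\ell=s+1}^h1/\ell$. Since $f(s)\ge k=qs-r$, Proposition~\ref{prop:growth} yields
\[ f(h)\ge qh-r-r\sigma . \]
Applying the definition of a balanced family to the whole space gives $t\ge f(h)+f(d-h)$.

If $d$ is even, then $t\ge2f(h)\ge qd-2r-2r\sigma$. The bound follows from $\sigma\le\ln(h/s)=\ln\frac{d}{2s}$.

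If $d$ is odd, Proposition~\ref{prop:growth} also gives $f(h+1)\ge f(h)+q-r/h$, and thus
\[ t\ge qd-2r-2r\Big(\sigma+\frac{1}{2h}\Big). \]
For $h=s$, the right-hand side is $qd-2r-r/s>qd-2r-1$, so the integer $t$ is at least $qd-2r$. For $h\ge s+1$, we use the inequalities
\[ \frac1\ell\le\ln\frac{2\ell+1}{2\ell-1}\qquad\mbox{and}\qquad\frac{1}{2h}\le\frac{1}{2s+1}\le\ln\frac{2s+1}{2s}. \]
They give $\sigma+\frac{1}{2h}\le\ln\frac{2h+1}{2s+1}+\ln\frac{2s+1}{2s}=\ln\frac{d}{2s}$, and the bound follows.

The second statement of the theorem follows from $\iota_k(G,\R)\le\od_k(G)\le\chi_k(G)$ and from the upper bound $\chi_k(K(d,s))\le qd-2r$ of~\cite{Stahl76}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:excess}]
Here $q=p+1$ and $r=s-m$, so $qd-2r=pd+2m+(d-2s)$. Put $x=\frac{d-2s}{2s} \ge 0$. Since $r\le s$, the lower bound of Theorem~\ref{thm:main} exceeds $pd+2m$ by at least
\[ 2s\cdot\big(x-\ln(1+x)\big)=2s\int_0^x\frac{u}{1+u}\,du~\ge~\frac{sx^2}{1+x}=\frac{(d-2s)^2}{2d}. \qedhere \]
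\end{proof}

\end{document}
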